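\documentclass[reprint,amsmath,amssymb,aps,prl,nofootinbib]{revtex4-1}
\newcommand{\nub}{\bar\nu}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A sum rule for the $\nu_e/\nu_\mu$ and $\nu_e/\nub_e$ cross-section ratios at 0.3 to 0.6 GeV neutrino energies and its impact on nuclear uncertainties in oscillation experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference between the $\nu_e$ and $\nu_\mu$ cross sections on an isoscalar nucleus is split exactly, for any nuclear response, into a term fixed by muons collinear with the beam, energy-weighted sums of the response, and a remainder common to neutrinos and antineutrinos. The main sums obey the $f$-sum rule, so at leading order the ground state enters them only through the nuclear potential. The usual spread over selected models can then be replaced by an inequality. For CCQE scattering on oxygen, models whose mean energy transfers agree within 6~MeV, and whose other two terms agree within 5\% and 15\%, differ on the $\nu_e/\nub_e$ ratio by at most about 0.4\% at 0.6~GeV (Hyper-K) and 2\% at 0.3~GeV (ESS$\nu$SB). Present estimates are 2\% and 4\%. For $\nu_e/\nu_\mu$ the bounds are 0.2\% and 1\%, against 2--3\% and 6.4\%. The numbers are conditional on these tolerances and refer to fixed energies. With much wider tolerances the $\nu_e/\nub_e$ bound is 1.1\% for Hyper-K and gives no improvement for ESS$\nu$SB.
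\end{abstract}

\maketitle

The long-baseline experiments Hyper-K~\cite{HK} and ESS$\nu$SB~\cite{ESS} aim to determine the CP-violating phase $\delta_{CP}$ and the octant of $\theta_{23}$ by counting $\nu_e$ and $\nub_e$ interactions in water. Their near detectors (NDs) mostly record $\nu_\mu$ and $\nub_\mu$ interactions, and theory must supply the step from one flavour to the other. Hyper-K expects roughly 2800 and 1500 appearance candidates in its two beam modes, so a 2\% error in that step is comparable to the statistical error~\cite{review}.

The flavour dependence has been studied for free nucleons~\cite{Day}, for radiative corrections~\cite{Tomalak} and in individual nuclear models~\cite{Martini,Ankowski,Niko19}. Dieminger \textit{et al.}~\cite{Dieminger} compared nine calculations of charged-current quasi-elastic (CCQE) scattering. They obtained a spread on the $\nu_e/\nub_e$ ratio of about 2\% for Hyper-K and 4\% for ESS$\nu$SB, and suggested the nuclear ground state as its origin. Hyper-K's sensitivity study quotes the 2\% figure in support of its uncertainty target~\cite{HKsens}. A generator study for argon separates the flavour excess in the phase space open only to electrons from that in the shared phase space~\cite{Puhan}, a separation also used below. Closure sums for neutrino scattering go back to Bell and Llewellyn Smith~\cite{Bell}. Closest in method is the work of Nikolakopoulos and Rocco~\cite{Rocco}, who write energy-integrated cross sections as weighted integrals of the response and observe that lepton-mass terms fit the same scheme.

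In this article the flavour \textit{difference} is reduced to a few integrals of the nuclear response. The dominant one for neutrinos is shown to be a muon observable, and the dominant one for antineutrinos at the Hyper-K peak is shown to be an $f$-sum. A bound follows that applies to every pair of models which agree on these integrals within stated tolerances. Derivations are given in the supplementary material. All numbers are hand evaluations of one-dimensional integrals, and no simulation is used.

Let $E$ be the neutrino energy, $\omega>0$ and $q$ the energy and momentum transfers, $m$ the muon mass and $M$ the nucleon mass. The electron is taken to be massless. With the $z$ axis along $\mathbf q$, the cross section per target neutron (or proton) is
\begin{align}
\frac{d^2\sigma}{dq^2d\omega}=\cN\,l\cdot W
=\cN\big(&l_+W_++l_-W_-+l_{00}W^{00}\nonumber\\
&-2l_{0z}W^{0z}+l_{zz}W^{zz}\big),
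\label{eq:xsec}
\end{align}
where $\cN=G_F^2\cos^2\theta_C/(4\pi E^2)$. The five responses are functions of $\omega$ and $q$ alone, and $W_+$ is the transverse helicity response favoured by neutrinos. On an isospin-symmetric target the antineutrino cross section follows by exchanging $l_+$ and $l_-$. Radiative corrections, Coulomb distortion and isospin breaking are left out. A lepton of mass $m_\ell$ reaches the region
\begin{equation}
\omega\le\omega_\ell(q)=E-\sqrt{(E-q)^2+m_\ell^2}.
\end{equation}

Where both flavours can be produced, the lepton tensors differ by
\begin{align}
\frac{(l^e-l^\mu)\cdot W}{m^2}=\frac{\omega}{2q^2}\big[&(\Sigma+q)W_++(\Sigma-q)W_-\nonumber\\
&+2\Sigma W_C\big]+Z,
\label{eq:kernel}
\end{align}
with $\Sigma=2E-\omega$, $W_C=(q/\omega)W^{0z}-W^{zz}$ and
\begin{equation*}
Z=\frac{W^{00}-W^{zz}}{2}+\frac{m^2}{4q^2}\left(W_++W_--2W^{zz}\right).
\end{equation*}
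The term that grows with $E$ is weighted by $\omega/q^2$, as in the Bethe formula for stopping power. Integration over phase space gives the exact sum rule
\begin{equation}
D\equiv\sigma_e-\sigma_\mu=B+S+F+X .
\label{eq:sumrule}
\end{equation}

The term $B$ is an explicit integral of the $\nu_\mu$ and $\nub_\mu$ cross sections for muons collinear with the beam. For quasi-elastic kinematics these are backward muons. About 90\% of $B$ for neutrinos comes from the backward edge of phase space, which to leading order in $m^2$ contributes
\begin{equation}
\frac{m^2}{2}\int dE'\,\frac{E+E'}{EE'^2}\left.\frac{d^2\sigma_\mu}{dE'\,d\cos\theta}\right|_{\theta=\pi},
\label{eq:back}
\end{equation}
where $E'$ and $\theta$ are the muon energy and angle. No nuclear model is needed to relate $B$ to muon cross sections.

The term $S$ contains the first energy moments of the response at $q<E$:
\begin{gather}
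S=\cN m^2\int_0^{E^2}\!dq^2\sum_{a=+,-,C}\kappa_a\cM_a(q),\label{eq:S}\\
\kappa_\pm=\frac{2E-2\omega_q\pm q}{2q^2},\qquad \kappa_C=\frac{2E-2\omega_q}{q^2},\nonumber\\
\cM_a=\int_0^{\omega_\mu}\!\omega W_a\,d\omega\equiv\frac{M}{E_q}h_a(q)\big[\omega_q+U_a(q)\big].\label{eq:U}
\end{gather}
Here $E_q=\sqrt{M^2+q^2}$, $\omega_q=E_q-M$, and the $h_a$ are the free-nucleon strengths. Equation~(\ref{eq:U}) defines energies $U_a$ that vanish for a free nucleon.

The term $F$ is the electron cross section beyond the muon boundary at $q<E$, averaged over neutrinos and antineutrinos. It defines one more energy through $F=2\cN m^2Eg_A^2U_F$. At leading order $g_A^2U_F$ is an energy-weighted sum along the line $\omega=q$. The remainder $X$ consists mostly of the longitudinal charge response. Both $F$ and $X$ are identical for neutrinos and antineutrinos.

Equation~(\ref{eq:S}) limits the role of nuclear structure. For non-relativistic nucleons with one-body currents, the moments extended to all $\omega$ are given by the $f$-sum rule~\cite{Orlandini}. The kinetic energy contributes $q^2/2M$ in every ground state with zero spin and isospin, and the $U_a$ reduce to double commutators of the currents with the potential. They vanish for any local force without spin or isospin dependence, however strong. Fermi motion and Pauli blocking therefore leave the full moments unchanged, and the final states are summed out. The ground state matters only through the expectation value of the double commutator and through strength lying beyond $\omega_\mu$. Pauli blocking lowers the $\nub$ cross section at 0.6~GeV by more than 20\%, which suggests predicting $\sigma_e$ by adding $D$ to the measured $\sigma_\mu$.

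With that procedure, a change of model $\delta D$ shifts the electron rate by $\Delta_{\nu_e/\nu_\mu}=\delta D/\sigma_e$, and likewise for antineutrinos. To first order $\Delta_{\nu_e/\nub_e}=\Delta_{\nu_e/\nu_\mu}-\Delta_{\nub_e/\nub_\mu}$. These coincide with the measures of Ref.~\cite{Dieminger} when the two models share the same muon angular distribution. Suppose that two models satisfy
\begin{equation}
\begin{gathered}
|\delta U_a(q)|\le s(q)\,u,\qquad |\delta U_F|\le u,\\
|\delta B|\le\eta_BB_0,\qquad |\delta X|\le\eta_XX_0,
\end{gathered}
\label{eq:tol}
\end{equation}
where the subscript 0 marks free-nucleon values and $s(q)=\min(1,q/0.3~\mathrm{GeV})$ is an upper envelope of the Pauli factor. Then each of the three measures obeys
\begin{equation}
|\Delta|\le c_U\,u+c_B\,\eta_B+c_X\,\eta_X .
\label{eq:bound}
\end{equation}
The shapes of the two responses are otherwise arbitrary, and no expansion in $m$ is made. The coefficients are listed in table~\ref{tab:main}. They depend on the nucleus only through the total cross sections used as denominators, for which Pauli-blocked free-nucleon values are taken. A measured cross section that is 10\% lower would raise the corresponding entries by about 10\%.

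\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llccccc}
$E$ & ratio & \multicolumn{3}{c}{contribution for} & \multicolumn{2}{c}{bound}\\
(GeV) & & $u=$ & $\eta_B=$ & $\eta_X=$ & tuned & broad\\
 & & 10 MeV & 10\% & 10\% & & \\
\hline
0.60 & $\nu_e/\nu_\mu$ & 0.153 & 0.184 & 0.023 & 0.22 & 0.55\\
 & $\nub_e/\nub_\mu$ & 0.51 & 0.017 & 0.091 & 0.45 & 1.3\\
 & $\nu_e/\nub_e$ & 0.36 & 0.20 & 0.069 & 0.42 & 1.1\\
\hline
0.45 & $\nu_e/\nu_\mu$ & 0.23 & 0.40 & 0.040 & 0.40 & 0.95\\
 & $\nub_e/\nub_\mu$ & 0.86 & 0.043 & 0.18 & 0.81 & 2.2\\
 & $\nu_e/\nub_e$ & 0.63 & 0.44 & 0.14 & 0.81 & 2.1\\
\hline
0.30 & $\nu_e/\nu_\mu$ & 0.44 & 1.09 & 0.098 & 0.96 & 2.2\\
 & $\nub_e/\nub_\mu$ & 1.76 & 0.23 & 0.46 & 1.9 & 4.9\\
 & $\nu_e/\nub_e$ & 1.32 & 1.32 & 0.36 & 2.0 & 4.9\\
\end{tabular}
\end{ruledtabular}
\caption{The three terms of eq.~(\ref{eq:bound}) for CCQE scattering on oxygen, in percent, and their linear sums. The tuned tolerances are $(u,\eta_B,\eta_X)=(6~\mathrm{MeV},5\%,15\%)$ and the broad ones are $(20~\mathrm{MeV},10\%,25\%)$. For comparison, the flux-averaged spreads of Ref.~\cite{Dieminger} are 2--3\% for Hyper-K, and 6.4\%, 2.2\% and 4.2\% for the three ESS$\nu$SB ratios in the order shown.}
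\label{tab:main}
\end{table}

The tolerances are inputs, and two sets are shown. In the ``tuned'' set, $u$ equals the 6~MeV uncertainty that T2K assigns to the removal energy~\cite{T2K23}, since a rigid shift of the response by that amount respects the bound on $\delta U_a$. The $U_a$ also depend on high-energy tails, so reaching 6~MeV requires a constraint on the mean energy transfer, from the ND or from electron scattering. In the ``broad'' set, $u$ exceeds the 18~MeV variation used in an earlier T2K stress test~\cite{T2K21}. It corresponds to moving a tenth of the strength up by 200~MeV. The value of $\eta_B$ is an assumed accuracy for backward muon measurements. The value of $\eta_X$ mainly concerns the Coulomb sum, which has been both extracted and calculated for oxygen~\cite{Bodek,Sobczyk}.

At the Hyper-K peak energy the $\nu_e/\nub_e$ bound is 0.42\% for the tuned set and 1.1\% for the broad set, to be compared with 2\%. These are worst cases in which all deviations add. For $\nu_e/\nu_\mu$ the reduction from 2--3\% is by a factor of about four or more in both sets. At 0.3~GeV, taken to represent ESS$\nu$SB, the $\nu_e/\nu_\mu$ bound lies a factor of three to seven below 6.4\%. The $\nu_e/\nub_e$ bound at that energy improves on 4.2\% only for the tuned set.

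The neutrino result survives almost complete ignorance of the nucleus. Taking $u=40$~MeV and $\eta_X=100\%$ gives
\begin{equation}
|\Delta_{\nu_e/\nu_\mu}|\le
\begin{cases}
0.84\%+1.84\%\;\eta_B, & E=0.6~\mathrm{GeV},\\
2.8\%+10.9\%\;\eta_B, & E=0.3~\mathrm{GeV}.
\end{cases}
\end{equation}
A shift of 2\% at 0.6~GeV then requires the models to disagree on $B$ by over 60\% of its value, and a shift of 6.4\% at 0.3~GeV by over 30\%. Such disagreements are visible in muon cross sections. Consistently with this, four nuclear descriptions in Ref.~\cite{Ankowski} all give a $\nu_\mu/\nu_e$ ratio of 0.97 at 0.6~GeV and $60^\circ$. The models of Ref.~\cite{Dieminger} do not share a common muon distribution, and no attempt is made here to identify which of their features produces the published spread.

The sum rule also changes how the uncertainty should enter an oscillation fit. A common shift of the $U_a$, or a change of $X$, moves the antineutrino ratio three to five times more than the neutrino ratio, and in the same direction. Only $B$ acts mainly on neutrinos, which is the pattern reported for ESS$\nu$SB in Ref.~\cite{Dieminger}. Once $B$ is measured, the remaining nuclear uncertainty therefore lies mostly on the $\nub_e$ rate. Since the appearance rate is roughly proportional to $\sin^2\theta_{23}$, the Hyper-K $\nu_e/\nu_\mu$ bounds correspond to shifts of 0.001--0.003 in that parameter, where 2--3\% corresponds to 0.010--0.015.

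In conclusion, the nuclear dependence of the flavour difference has been reduced to one muon observable, a set of energy-weighted sums and a small remainder. The sum rule and the inequality are exact within eq.~(\ref{eq:xsec}), while the quoted percentages depend on the assumed tolerances. For both sets considered they improve on the existing Hyper-K uncertainty. They have not been folded with the experimental fluxes or detector responses, and the improvement for the ESS$\nu$SB $\nu_e/\nub_e$ ratio requires the tighter set. The sum rule holds equally for multi-nucleon and pion-production channels, whose coefficients remain to be evaluated.

\clearpage
\begin{center}\textbf{\large Supplementary material}\end{center}

\section{Derivation of the sum rule}

\paragraph*{\textbf{Lepton tensor:}}
The standard tensor is $l^{\mu\nu}=k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\pm i\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta$, where $k$ and $k'$ are the neutrino and lepton momenta. The mass-shell conditions give $2k\cdot k'=q^2-\omega^2+m_\ell^2$ and
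\begin{equation*}
\zeta\equiv k_z+k'_z=(\omega\Sigma+m_\ell^2)/q .
\end{equation*}
Using $E+E'=\Sigma$ and $k_z-k'_z=q$, the factors in eq.~(\ref{eq:xsec}) are
\begin{equation}
\begin{aligned}
l_\pm&=\tfrac14\left[(\Sigma\pm q)^2-(\zeta\pm\omega)^2\right],\\
l_{00}&=\tfrac12(\Sigma^2-q^2-m_\ell^2),\\
l_{0z}&=\tfrac12(\Sigma\zeta-\omega q),\\
l_{zz}&=\tfrac12(\zeta^2-\omega^2+m_\ell^2).
\end{aligned}
\label{eq:l}
\end{equation}
Here $W^{0z}$ denotes the real part of the interference. At fixed $(E,\omega,q)$ the muon has $\zeta$ larger by $m^2/q$. The components of $(l^e-l^\mu)/m^2$, in the same order, are therefore
\begin{equation*}
\frac{\omega(\Sigma\pm q)}{2q^2}+\frac{m^2}{4q^2},\quad
\frac12,\quad-\frac{\Sigma}{2q},\quad
-\frac12-\frac{2\omega\Sigma+m^2}{2q^2}.
\end{equation*}
Contraction with $W$ gives eq.~(\ref{eq:kernel}). The triangle inequality $|\mathbf k'|\ge|E-q|$ gives the boundary $\omega_\ell$.

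\paragraph*{\textbf{Collinear muons:}}
A point $(\omega,q)$ with $\omega<q$ first becomes accessible to muons at the neutrino energy
\begin{equation*}
E_1=\frac{q+\omega}{2}+\frac{m^2}{2(q-\omega)},
\end{equation*}
where $k_z=E_1$ and the muon is collinear with the beam. There $E'-k'_z=q-\omega$ and $E'+k'_z=m^2/(q-\omega)$, so the muon moves backwards if $q-\omega>m$. Equation~(\ref{eq:l}) gives $l_+=2E_1(q-\omega)$, $l_-=0$ and $l_{00}=l_{0z}=l_{zz}=E_1m^2/(q-\omega)$. The collinear $\nu_\mu$ and $\nub_\mu$ cross sections are thus $2\cN(E_1)E_1(q-\omega)\hat W_\pm$, with
\begin{equation}
\hat W_\pm=W_\pm+\frac{m^2\,W_n}{2(q-\omega)^2}
\label{eq:hat}
\end{equation}
and $W_n=W^{00}-2W^{0z}+W^{zz}$. Both $\hat W_+$ and $\hat W_-$ are muon observables.

\paragraph*{\textbf{Decomposition:}}
The electron phase space is divided into three regions:
\begin{align*}
\mathrm{I}:&\quad q<E,\quad \omega<\omega_\mu,\\
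\mathrm{II}:&\quad q<E,\quad \omega_\mu<\omega<\omega_e,\\
\mathrm{III}:&\quad q>E,\quad \omega<\omega_e .
\end{align*}
With $K=l^e-\Theta(\omega_\mu-\omega)\,l^\mu$ and the measure $dq^2d\omega$, the difference is $D=\cN\int K\cdot W$ over their union. The longitudinal part of a contraction is denoted by a subscript $L$.

In region I, the identity
\begin{equation*}
\omega\Sigma=(2E-2\omega_q)\,\omega+\omega(2\omega_q-\omega)
\end{equation*}
turns eq.~(\ref{eq:kernel}) into $\sum_a\kappa_a\omega W_a+Z'$, where
\begin{equation*}
Z'=Z+\frac{\omega(2\omega_q-\omega)}{2q^2}\left(W_++W_-+2W_C\right).
\end{equation*}
The first part integrates to $S$. In region II the transverse terms are split into parts even and odd under $l_+\leftrightarrow l_-$, and $W_+-W_-=\hat W_+-\hat W_-$ is used. In region III the $W_\pm$ are eliminated with eq.~(\ref{eq:hat}). What remains of $D$ after removing $S$ is then the sum of
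\begin{align*}
\frac{B}{\cN}={}&\int_{\rm III}\big(K_+\hat W_++K_-\hat W_-\big)\\
&+\frac12\int_{\rm II}(l^e_+-l^e_-)(\hat W_+-\hat W_-),\\
\frac{F}{\cN}={}&\int_{\rm II}\Big[\tfrac12(l^e_++l^e_-)(W_++W_-)+(l^e\cdot W)_L\Big],\\
\frac{X}{\cN}={}&m^2\!\int_{\rm I}Z'+\int_{\rm III}\Big[(K\cdot W)_L-\frac{(K_++K_-)\,m^2W_n}{2(q-\omega)^2}\Big].
\end{align*}
This proves eq.~(\ref{eq:sumrule}). Only the $\hat W_\pm$ appear in $B$. Antineutrinos are obtained by exchanging the $+$ and $-$ lepton factors, which exchanges $\kappa_\pm$ in $S$ and leaves $F$ and $X$ unchanged.

\paragraph*{\textbf{Leading-order forms:}}
These serve only for interpretation. At fixed $E'$, each electron-only strip has a width $m^2/2E'$ in $q$ at leading order. The backward strip lies at $q=E+E'$, and $|dq^2|=2EE'|d\cos\theta|$ gives eq.~(\ref{eq:back}). The forward strip lies at $q=\omega$, where $l^e\cdot W=2EE'W_n$. Hence $g_A^2U_F\simeq\int d\omega\,\omega\,W_n(\omega,q=\omega)$.

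\section{The energy-weighted sums}

This section identifies the $U_a$ in non-relativistic nuclear theory and is not needed for eq.~(\ref{eq:bound}). Let $H=T+V$ conserve isospin, parity and angular momentum, and let its ground state of $A=2N$ nucleons have zero spin and isospin. For $o=1,\sigma_x,\sigma_z$, define
\begin{equation*}
O=\sum_j\tau_j^+\,o_j\,e^{i\mathbf q\cdot\mathbf r_j}.
\end{equation*}
A rotation in isospin exchanges $\tau^+$ and $\tau^-$, and parity reverses $\mathbf q$. It follows that $\langle O^\dagger(H-E_0)O\rangle=\langle O(H-E_0)O^\dagger\rangle$, so each equals $\frac12\langle[O^\dagger,[H,O]]\rangle$. Since $o^2=1$,
\begin{equation*}
[O^\dagger,[T,O]]=\sum_j\left(\frac{q^2}{2M}-\tau^3_j\,\frac{\mathbf q\cdot\mathbf p_j}{M}\right).
\end{equation*}
The last term has zero expectation value, which gives the familiar result~\cite{Orlandini}
\begin{gather*}
\frac1N\langle O^\dagger(H-E_0)O\rangle=\frac{q^2}{2M}+V_o(q),\\
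V_o=\frac1A\langle[O^\dagger,[V,O]]\rangle .
\end{gather*}
A local potential without spin or isospin dependence commutes with $O$, so $V_o=0$.

At leading order in the nucleon velocities, keeping the magnetic term, $W_\pm$ is $h_\pm$ times the $\sigma_x$ response. The two circular spin responses are equal by parity. For the conserved vector current, $W_C=(1-\omega^2/q^2)W^{00}$, which at this order is $G_E^2$ times the $o=1$ response.

The longitudinal axial current before adding the pion pole has $\tilde A^z=F_AO$ with $o=\sigma_z$, and $\tilde A^0=F_A\sum_j\tau_j^+\{\boldsymbol\sigma_j\cdot\mathbf p_j,e^{i\mathbf q\cdot\mathbf r_j}\}/2M$. These have opposite parity, so the same symmetry argument gives
\begin{equation*}
\int\tilde W^{0z}d\omega=\frac{\langle[\tilde A^{z\dagger},\tilde A^0]\rangle}{2N}=\frac{F_A^2\,q}{2M}.
\end{equation*}
The kinetic terms therefore cancel in $\int(q\tilde W^{0z}-\omega\tilde W^{zz})\,d\omega=-F_A^2V_{\sigma_z}$. The pion pole is proportional to the four-momentum transfer. It drops out of $qA^0-\omega A^z$, and in the static limit it multiplies $A^z$ by $\Pi=m_\pi^2/(m_\pi^2+Q^2)$. For moments extended to all $\omega$, the result is
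\begin{equation*}
U_\pm=V_{\sigma_x},\qquad U_C=V_1-\frac{\Pi F_A^2}{G_E^2}\,V_{\sigma_z}.
\end{equation*}
With the form factors below, $0<\Pi F_A^2/G_E^2<2$. A common shift of the three $V_o$ thus changes each $U_a$ by no more than that shift.

\section{Proof of the bound}

Write $\sigma$ and $\bar\sigma$ for the $\nu_e$ and $\nub_e$ cross sections, and let a bar denote antineutrino quantities. The $\kappa_a$ are positive for $q<E\le0.6$~GeV. Define
\begin{equation*}
J[f]=\int_0^{E^2}\!dq^2\,\frac{M}{E_q}\,s(q)\sum_ah_a\,|f_a| .
\end{equation*}
By eqs.~(\ref{eq:S})--(\ref{eq:tol}), $|\delta S|\le\cN m^2J[\kappa]\,u$ and $|\delta F|\le2\cN m^2Eg_A^2u$. The triangle inequality then gives eq.~(\ref{eq:bound}) for $\Delta_{\nu_e/\nu_\mu}$ with
\begin{equation*}
c_U=\frac{\cN m^2}{\sigma}\left(J[\kappa]+2Eg_A^2\right),\quad
c_B=\frac{B_0}{\sigma},\quad c_X=\frac{X_0}{\sigma},
\end{equation*}
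and similarly for antineutrinos. In $\Delta_{\nu_e/\nub_e}$ the same $\delta U_a$, $\delta U_F$ and $\delta X$ enter both beams. Their coefficients are subtracted before taking moduli, while $\delta B$ and $\delta\bar B$ are treated as independent. With $d=|1/\sigma-1/\bar\sigma|$,
\begin{gather*}
c_U=\cN m^2\left(J[\kappa/\sigma-\bar\kappa/\bar\sigma]+2Eg_A^2\,d\right),\\
c_B=B_0/\sigma+\bar B_0/\bar\sigma,\qquad c_X=X_0\,d .
\end{gather*}
For a flux $\Phi$, the same proof applies with $1/\sigma$ replaced by $\Phi/\!\int\Phi\sigma\,dE$ and a final integration over $E$.

\section{Evaluation of the coefficients}

A free nucleon has $W=(M/E_q)\,h\,\delta(\omega-\omega_q)$~\cite{LS}. With $Q^2=2M\omega_q$, $\tau=Q^2/4M^2$ and $P=\Pi^2F_A^2$,
\begin{align*}
h_\pm&=\left(\sqrt{1+\tau}\,F_A\pm\sqrt\tau\,G_M\right)^2,\\
h^{00}&=(1+\tau)G_E^2+\tau P,\\
h^{0z}&=\sqrt{\tau(1+\tau)}\,(G_E^2+P),\\
h^{zz}&=\tau G_E^2+(1+\tau)P,
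\end{align*}
so that $h_C=G_E^2$. The inputs are $G_E=(1+Q^2/0.71~\mathrm{GeV}^2)^{-2}$, $G_M=4.706\,G_E$, $F_A=g_A(1+Q^2/M_A^2)^{-2}$, $g_A=1.27$, $M_A=1.03$~GeV, $M=0.939$~GeV, $m^2=0.01116$~GeV$^2$ and $m_\pi^2=0.0195$~GeV$^2$.

The reference cross sections use the free response multiplied by the Pauli factor, which is $(3x-x^3)/2$ for $x=q/2k_F<1$ and 1 otherwise, with $k_F=0.225$~GeV. This factor never exceeds $s(q)$. At 0.6~GeV it gives $\sigma=0.88$ and $\bar\sigma=0.22$ in units of $10^{-38}$~cm$^2$.

The integrals were evaluated with Simpson's rule, using steps of 75~MeV in $q$ or 40~MeV in $\omega_q$. Three Simpson points were used for the shared part of region III and the midpoint for the narrow backward strip. The results in table~\ref{tab:int} are expected to be accurate to a few percent of each entry. As an example, at 0.6~GeV the $\nu_e/\nu_\mu$ term for $u=10$~MeV is $0.01116\times(8.93+1.94)\times0.01/0.794=0.153\%$. For the double ratio, $\kappa_a/\sigma-\bar\kappa_a/\bar\sigma$ is negative except for $a=+$ in a short interval below $q=E$. That interval adds about 0.001 or less to the entries of table~\ref{tab:main}.

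\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
$E$ (GeV) & 0.30 & 0.45 & 0.60\\
\hline
$\sigma/\cN$ & 0.102 & 0.366 & 0.794\\
$\bar\sigma/\cN$ & 0.0218 & 0.0803 & 0.197\\
$B_0/\cN m^2$ & 0.99 & 1.30 & 1.31\\
$\bar B_0/\cN m^2$ & 0.044 & 0.031 & 0.030\\
$S_0/\cN m^2$ & 0.071 & 0.209 & 0.408\\
$\bar S_0/\cN m^2$ & 0.051 & 0.136 & 0.252\\
$X_0/\cN m^2$ & 0.090 & 0.133 & 0.161\\
$J[\kappa]$ & 3.06 & 6.01 & 8.93\\
$J[\bar\kappa]$ & 2.47 & 4.70 & 7.00\\
$2Eg_A^2$ & 0.97 & 1.45 & 1.94\\
\end{tabular}
\end{ruledtabular}
\caption{Integrals entering table~\ref{tab:main}, in powers of GeV. The free-nucleon values of $S$ are included to show the relative size of the terms.}
\label{tab:int}
\end{table}

\end{document}
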